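# The diversity–multiplexing tradeoff of multi-antenna relay chains under general fading

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loyka and Levin determined the diversity–multiplexing tradeoff (DMT) of a two-hop channel with one single-antenna relay under general fading. We determine the amplify-and-forward DMT for any number of hops and any number of antennas at every node. The fading class includes Rayleigh, Rice, Nakagami and Weibull fading, with all parameter values. The answer is an explicit convex polygon that depends on the fading through a single number. Fading more severe than Rayleigh is handled by a Gaussian comparison inequality derived from Berndtsson's complex Prékopa theorem. For correlated Rayleigh and Rice fading we also find the exact power of log SNR in the outage probability at every multiplexing gain.

## 1. Previous results

- Loyka and Levin [1, Theorems 4 and 5] treat one single-antenna relay and fading that is polynomial near zero. If the hops have diversity orders $D_1,D_2$, both amplify-and-forward (AF) and decode-and-forward (DF) have DMT $\min(D_1,D_2)(1-r)$. Under Rayleigh fading they find a factor $\ln \mathrm{SNR}$ in the outage probability when the two terminals have equally many antennas.
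- Coon, Wang and Huang [2] treat general fading and any number of hops, for scalar channels.
- Zhao, Mo, Ma and Wang [3] study general fading with several antennas, for a single hop.
- Yang and Belfiore [4] determine the AF tradeoff for all antenna numbers and any number of hops, under Rayleigh fading.
- Tian [5] obtains logarithmic factors and leading constants for small-ball probabilities of products of i.i.d. Gaussian matrices. This corresponds to outage at a fixed rate, without relay noise.

We treat multi-antenna relays and general fading together (Theorem 1). With a single-antenna relay only the norms of the hops matter. With several relay antennas, outage can also come from rank loss, from misalignment between hops, or from patterns of weak entries, and these mechanisms interact.

We also extend the logarithmic order in [1, 5] to all antenna numbers and all multiplexing gains, with relay noise, correlation and non-zero means (Theorem 2).

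## 2. Model and results

### The channel

Nodes $0,\dots,L$ have $n_0,\dots,n_L$ antennas. The hops $H_\ell\in\mathbb C^{n_\ell\times n_{\ell-1}}$ are independent. Put $N_\ell=n_{\ell-1}n_\ell$, $q=\min_j n_j$ and $\Pi=H_L\cdots H_1$. With fixed-gain AF relays, the noise covariance at the destination is
$$\Sigma=I+\sum_{\ell=1}^{L-1}\alpha_\ell(H_L\cdots H_{\ell+1})(H_L\cdots H_{\ell+1})^*,\qquad \alpha_\ell\ge0 .$$
The outage probability at SNR $\gamma$ and rate $R$ is
$$P(\gamma,R)=\Pr\{\ln\det(I+\gamma\Pi^*\Sigma^{-1}\Pi)<R\}.$$
For antenna numbers $(n_0,1,n_2)$ this is equation (6) of [1].

We take $R=R_0+r\ln\gamma$, where $R_0$ is a fixed real number, positive if $r=0$. The DMT is $d(r)=-\lim_{\gamma\to\infty}\ln P/\ln\gamma$.

Norms are Frobenius norms. The positive constants $c,C$ do not depend on $\gamma$, and $\asymp$ means equality up to such constants. Gaussian variables are complex and circularly symmetric.

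### The fading

Hop $\ell$ has density $g_\ell\,\omega_\ell$. The factor $g_\ell$ is bounded, is bounded below near $0$, and decays faster than every power at infinity. It need not factorize, so the entries may be dependent. The other factor is
$$\omega_\ell(H)=\|H\|^{2\tau}\prod_{i=1}^{N_\ell}|x_i(H)|^{2(\mu_i-1)},$$
where the $x_i$ are complex linear coordinates on the matrix space. All parameters may depend on $\ell$. Each hop is of one of two types:

- **Type M:** all $\mu_i\ge1$, not necessarily equal, and $\tau>-\sum_i\mu_i$.
- **Type U:** $\tau=0$, and all $\mu_i$ equal one arbitrary number $\mu>0$.

The diversity order of the hop is $D_\ell=\tau+\sum_i\mu_i$, since $\Pr\{\|H_\ell\|^2<x\}\asymp x^{D_\ell}$ as $x\to0$. Put $D=\min_\ell D_\ell$.

Rayleigh and Rice fading with any full-rank covariance have $\omega_\ell=1$. Entries with uniform phase and a Nakagami envelope of parameter $\mu$, or a Weibull envelope of shape $2\mu$, have $\mu_i=\mu$. General coordinates $x_i$ describe invertible linear mixing of such entries.

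### Constants determined by the antenna numbers

Sort the antenna numbers as $q=\tilde n_0\le\dots\le\tilde n_L$, and set $\tilde n_2=\infty$ if $L=1$. As in the filling rule of [5], let $\lambda_1\le\lambda_2\le\cdots$ list the multiset
$$\{\tilde n_\ell-q+i:\ 1\le\ell\le L,\ i\ge1\}.$$
Put
$$w_j=\lambda_j+j-1,\qquad c_k=\sum_{j=1}^{q-k}w_j\quad(0\le k\le q).$$

For $z>0$, let $\mathcal C_z$ be the greatest convex function on $[0,q]$ lying on or below the points
$$(0,z),\ (1,c_1),\ \dots,\ (q,c_q).$$
The Rayleigh tradeoff of [4] is $d_G=\mathcal C_{c_0}$, the polygon through all the points $(k,c_k)$. We set $d_G=0$ beyond $q$.

Call hop $m$ a *bottleneck* if every node other than $m-1$ and $m$ has at least $n_{m-1}+n_m-1$ antennas. If no relay has a single antenna, define
$$c^*=\begin{cases}c_1+\tilde n_2&\text{if there is a bottleneck,}\\ c_0&\text{otherwise.}\end{cases}$$
In general, cut the chain at its single-antenna relays and let $c^*$ be the minimum of this number over the segments.

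### Results

**Theorem 1.** Let $d_0=\min(D,c^*)$ and $0\le r\le q$. Then
$$\boxed{\,d(r)=\mathcal C_{d_0}(r)\,}$$
in each of the following cases:

- (a) all hops are of type M;
- (b) all hops are of type U, with the matrix entries as coordinates $x_i$;
- (c) types and coordinates are arbitrary, and either $r\ge1$ or $d_0\le c_0$.

For $(n_0,1,n_2)$ we have $c^*=\infty$, and the formula becomes $\min(D_1,D_2)(1-r)$, as in [1]. In that case outage depends only, and monotonically, on the two norms. One can therefore randomize the directions and modify the tails, which reduces the hypothesis of [1] to (a).

As a new example, take $(4,4,4)$ with Nakagami-$\frac12$ entries. Then $(c_0,\dots,c_4)=(12,7,3,1,0)$ and $D=8$. The DMT has vertices $(0,8),(2,3),(3,1),(4,0)$.

Section 8 shows that the formula can fail when none of (a), (b), (c) holds.

**Theorem 2.** Suppose all $\omega_\ell=1$, and let $0\le r<q$. Put
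$$h=q-\lfloor r\rfloor,\qquad a=\#\{j\le h:\lambda_j=\lambda_h\},\qquad b=\#\{j\ge1:\lambda_j=\lambda_h\}.$$
Then
$$P(\gamma,R)\asymp\gamma^{-d_G(r)}(\ln\gamma)^{\kappa},\qquad
\kappa=\begin{cases}a(b-a),&r\in\mathbb Z,\\ a(b-a)+a-1,&r\notin\mathbb Z.\end{cases}$$
For standard Gaussian hops and $\Sigma=I$, the ratio of the two sides has a finite positive limit.

At $r=0$ this is the power found in [5]. Positive multiplexing gains behave differently: for $(2,2,2)$, $\kappa=0$ at $r=0$, but $\kappa=1$ for all $0<r<2$.

The main tool for Theorem 1 is an inequality valid at every SNR. Write $J_\gamma(X)=\det(I+\gamma X^*X)$. Let $G_1,\dots,G_L$ be independent standard Gaussian hops, and put
$$F_s(\gamma)=\mathbb E\,J_\gamma(G_L\cdots G_1)^{-s}.$$

**Theorem 3.** Let $A_\ell$ be any invertible complex linear operator on $\mathbb C^{n_\ell\times n_{\ell-1}}$, and put $\beta_\ell=|\det A_\ell|^{2/N_\ell}$. For all $s,\gamma>0$,
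$$\mathbb E\,J_\gamma\big(A_L(G_L)\cdots A_1(G_1)\big)^{-s}\le F_s(\gamma\beta_1\cdots\beta_L).$$

Thus, among Gaussian hops with given covariance determinants, white hops are the worst for this functional.

## 3. Preliminaries

Let $\mathcal B=\{\|H_\ell\|\le1\text{ for all }\ell\}$, and let $\rho$ be the finite measure $\prod_\ell\omega_\ell(H_\ell)\,dH_\ell$ on $\mathcal B$. Put
$$V(\gamma,R)=\rho\{\ln J_\gamma(\Pi)<R\}.$$
Scaling $H_\ell$ by $t$ multiplies $\omega_\ell\,dH_\ell$ by $t^{2D_\ell}$.

**Lemma 4.** For all $\gamma$ and $R$, we have $cV(\gamma,R)\le P(\gamma,R)\le CV(c\gamma,R)$.

*Proof.* For the first inequality use $\Sigma\succeq I$, restrict to a small multiple of $\mathcal B$ on which every $g_\ell$ is bounded below, and rescale. Note that $V$ is nonincreasing in $\gamma$.

For the second, split the space into $\mathcal B$ and the shells $2^j\mathcal B\setminus2^{j-1}\mathcal B$. On the $j$-th piece write $H_\ell=2^jH_\ell'$. There $\Sigma\preceq C4^{jL}I$, so $\Pi^*\Sigma^{-1}\Pi\succeq c\,\Pi'^*\Pi'$. The piece contributes at most
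$$4^{j\sum_\ell D_\ell}\,\Big(\sup\prod_\ell g_\ell\Big)\,V(c\gamma,R),$$
where the supremum is over the piece. These terms are summable because the $g_\ell$ decay rapidly. ∎

Multiplying $\gamma$ by a constant only changes $R_0$, and leaves $R_0$ unchanged when $r=0$. So it suffices to study $V$.

We use the fact that the Gaussian product has DMT $d_G$. This is due to [4], and also follows from Section 7, which is independent of Sections 4–6. Splitting the range $[0,q]$ of $\ln J_\gamma/\ln\gamma$ into short intervals gives
$$F_s(\gamma)\le C\gamma^{-t}\quad\text{for all }\gamma>0,\qquad\text{whenever }0\le t<\min_{0\le k\le q}(c_k+sk).\tag{1}$$
For bounded $\gamma$ this holds because $F_s\le1$.

We also need an arithmetic fact. Clearly $\lambda_j\le\tilde n_1-q+j$. Equality holds for all $j\le q$ exactly when $\tilde n_2\ge\tilde n_0+\tilde n_1-1$. Summing over $j$ gives
$$c_0\le\tilde n_0\tilde n_1\le N_m,\qquad c_0=N_m\iff\text{hop }m\text{ is a bottleneck}.\tag{2}$$
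If hop $m$ is a bottleneck, then $c_k=(n_{m-1}-k)(n_m-k)$, and $\tilde n_2$ is the smallest antenna number among the other nodes. In particular $c_1+\tilde n_2\ge c_0$.

## 4. The Gaussian comparison

We use the following case of Berndtsson's theorem [6, Theorem 1.2].

> If $\varphi(t,z)$ is plurisubharmonic on $\mathbb C^k\times\mathbb C^N$ and $\varphi(t,e^{i\theta}z)=\varphi(t,z)$ for all real $\theta$, then $t\mapsto-\ln\int e^{-\varphi(t,z)}dz$ is plurisubharmonic.

The next lemma is a complex analogue of the (B)-theorem of Cordero-Erausquin, Fradelizi and Maurey [7]. Berndtsson's theorem was earlier applied to geometric inequalities by Cordero-Erausquin; see [6, §1].

**Lemma 5.** Let $Q$ be a homogeneous, holomorphic, matrix-valued polynomial on $\mathbb C^N$, and let $G$ be standard Gaussian in $\mathbb C^N$. Then
$$\Lambda(S)=-\ln\mathbb E\,J_\gamma(Q(e^SG))^{-s}$$
is convex on every real vector space of commuting Hermitian operators $S$.

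*Proof.* Diagonalize the operators simultaneously, and put
$$\varphi(t,z)=\|z\|^2+s\ln J_\gamma\big(Q(e^{t_1}z_1,\dots,e^{t_N}z_N)\big).$$
By the Cauchy–Binet formula,
$$J_\gamma(X)=\sum_{|I|=|I'|}\gamma^{|I|}\,|\det X_{I,I'}|^2 .$$
The logarithm of a sum of squared moduli of holomorphic functions is plurisubharmonic, so $\varphi$ is plurisubharmonic. Since $Q$ is homogeneous, $\varphi$ is invariant under $z\mapsto e^{i\theta}z$.

Hence $-\ln\int e^{-\varphi}dz$ is plurisubharmonic in $t$. Rotating each $z_i$ separately shows that it does not depend on $\operatorname{Im}t$. It is therefore convex in $\operatorname{Re}t$. ∎

*Proof of Theorem 3.* The law of $A_\ell(G_\ell)$ depends only on $A_\ell A_\ell^*$. After absorbing scalars into $\gamma$, we may assume $A_\ell=e^{S_\ell}$ with $S_\ell$ Hermitian and traceless. Let $Q$ be the product map and $S=\bigoplus_\ell S_\ell$. We must show $\Lambda(S)\ge\Lambda(0)$.

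The group $\mathcal U=\prod_{j=0}^LU(n_j)$ acts unitarily by $H_\ell\mapsto U_\ell H_\ell U_{\ell-1}^*$ and preserves $J_\gamma(\Pi)$. So $\Lambda$ is invariant under conjugation by $\mathcal U$. It is also differentiable, because $J_\gamma^{-s}$ is bounded and the Gaussian density depends smoothly on its covariance.

It follows that the derivative of $\Lambda$ at $0$ in direction $S$ equals its derivative in direction $\bar S$, the Haar average of the conjugates of $S$. The action of $\mathcal U$ on each hop is irreducible. By Schur's lemma each block of $\bar S$ is scalar. Each block is also traceless, so $\bar S=0$.

Thus the convex function $t\mapsto\Lambda(tS)$ has derivative zero at $t=0$, and is minimal there. ∎

## 5. Theorem 1: the upper bound on outage

Put $Z_s(\gamma)=\int J_\gamma(\Pi)^{-s}d\rho$. Markov's inequality gives
$$V(\gamma,R)\le C\gamma^{sr}Z_s(\gamma).\tag{3}$$

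### 5.1 A bound valid for all hop types

For $\delta>0$ and $x$ in a bounded subset of $\mathbb C^N$,
$$\|x\|^{2(\delta-N)}\le C\int_0^1y^{\delta-1}(\pi y)^{-N}e^{-\|x\|^2/y}\,dy .$$
To see this, integrate over a dyadic interval of $y$ comparable to $\|x\|^2$. So on the unit ball, $\omega_\ell$ is at most a constant times the density of a Gaussian mixture $A_\ell(G_\ell)$, as follows.

- For type M, use $\omega_\ell\le C\|H\|^{2(D_\ell-N_\ell)}$. Take $H=\sqrt B\,G_\ell$, where $\Pr\{B\le y\}=y^{D_\ell}$ on $[0,1]$.
- For type U, take the $x_i(H)$ to be conditionally independent Gaussians with independent variances $B_i$, where $\Pr\{B_i\le y\}=y^\mu$ on $[0,1]$.

In the first case $\beta_\ell=B$. In the second, $\beta_\ell$ is a constant times $\prod_iB_i^{1/N_\ell}$. In both,
$$\mathbb E\,\beta_\ell^{-t}<\infty\qquad(0\le t<D_\ell).\tag{4}$$

Apply Theorem 3 conditionally on the variances, and then use (1) and (4). This gives
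$$Z_s(\gamma)\le C\,\mathbb E F_s(\gamma\beta_1\cdots\beta_L)\le C\gamma^{-t}
\qquad\text{for }0\le t<\min\Big(D,\ \min_k(c_k+sk)\Big).$$
By convex duality,
$$\mathcal C_z(r)=\sup_{s>0}\Big[\min\Big(z,\ \min_{k\ge1}(c_k+sk)\Big)-sr\Big].$$
So (3) yields
$$V(\gamma,R)\le\gamma^{-\mathcal C_{\min(D,c_0)}(r)+o(1)}.$$

This is the required bound if $d_0\le c_0$. It is also the required bound if $r\ge1$, because all $\mathcal C_z$ with $z\ge c_0$ agree on $[1,q]$. The upper bound in case (c) is proved.

It remains to treat (a) and (b) when $d_0>c_0$ and $r<1$.

### 5.2 Chains with a bottleneck

Assume first that no relay has a single antenna. Since $c^*>c_0$, some hop $m$ is a bottleneck. Write $N=N_m=c_0$ and $p=n_{m-1}+n_m$, so that $c_1=N-p+1$. Choose $s$ and $\delta$ with
$$p-1<s<d_0-c_1,\qquad c_1+s<\delta<D .$$
Then $s<\tilde n_2$ and $\delta>N$. We claim that
$$Z_s(\gamma)\le C\gamma^{-c_1-s}.\tag{5}$$
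Given (5), let $s\uparrow d_0-c_1$ in (3). The resulting exponent is $c_1+(d_0-c_1)(1-r)=\mathcal C_{d_0}(r)$, as required.

**Step 1: move all the fading into hop $m$.** We show that
$$Z_s(\gamma)\le C\int_{\|K\|\le1}\mathbb E\,J_\gamma(G_L\cdots G_{m+1}KG_{m-1}\cdots G_1)^{-s}\,\|K\|^{2(\delta-N)}dK.\tag{6}$$
Dominate every hop except $m$ by its Gaussian mixture. Condition on the variances and on $H_m=(h_{ij})$, and put $\beta=\prod_{\ell\ne m}\beta_\ell$.

In case (a), use $\omega_m\le C\|H_m\|^{2(\delta-N)}$ and substitute $K=\sqrt\beta H_m$. The substitution costs a factor $\beta^{-\delta}$, which is integrable by (4). This gives (6).

In case (b), apply Lemma 5 to the product as a polynomial in the hops other than $m$. The conditional expectation is log-concave in the logarithms of the variances. It is also invariant under permutations of the antennas at any node other than $m-1$ and $m$. So averaging the log-variances over these permutations can only increase it.

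After averaging, the variances in hop $m+1$ depend only on the column. Those in hop $m-1$ depend only on the row. Those in any other hop $\ell\neq m$ all equal $\beta_\ell$. All these factors can be moved into hop $m$, which becomes $K=(W_{ij}h_{ij})$ with
$$0<W_{ij}\le1,\qquad\prod_{i,j}W_{ij}^{2/N}=\beta .$$
Since $N<\delta<D_m$, on the unit ball we have
$$\omega_m\,dH_m\le\prod_{i,j}|h_{ij}|^{2(\delta/N-1)}dH_m
=\beta^{-\delta}\prod_{i,j}|K_{ij}|^{2(\delta/N-1)}dK
\le\beta^{-\delta}\|K\|^{2(\delta-N)}dK .$$
Again (4) gives (6).

**Step 2: remove the Gaussian factors.** For a matrix $X$ with singular values $\sigma_1\ge\sigma_2\ge\cdots$, put
$$M_k(X)=\prod_{i\le k}\max(1,\gamma\sigma_i^2)=\max_{0\le j\le k}\gamma^j\prod_{i\le j}\sigma_i^2,$$
$$\Psi(X)=\big(M_1\cdots M_{q-1}M_q^{\,s-q+1}\big)^{-1}=\prod_{i\le q}\max(1,\gamma\sigma_i^2)^{-(s-i+1)}.$$
Here $s-q+1>0$, and $J_\gamma(X)^{-s}\le\Psi(X)$.

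Let $G$ be a standard Gaussian matrix with $n>s$ rows. Apply Gram–Schmidt to the images under $G$ of the first $q$ left singular vectors of $X$. The resulting squared lengths $\xi_i$ are independent Gamma variables of shape $n-i+1$. Taking exterior powers gives
$$\prod_{i\le j}\sigma_i(GX)^2\ge\prod_{i\le j}\xi_i\,\sigma_i(X)^2 .$$
Hence $M_k(GX)\ge M_k(X)\prod_{i\le k}\min(1,\xi_i)$, and so
$$\mathbb E\,\Psi(GX)\le\Psi(X)\prod_{i\le q}\mathbb E\min(1,\xi_i)^{-(s-i+1)}\le C\,\Psi(X).$$
The expectations are finite because $s<n$. Taking adjoints gives the same bound for $XG$ when $G$ has more than $s$ columns.

Since $s<\tilde n_2$, this applies to each Gaussian factor in (6) in turn. The expectation in (6) is therefore at most $C\Psi(K)$.

**Step 3: integrate over $K$.** Let $y_1\ge\dots\ge y_q$ be the squared singular values of $K$. Lebesgue measure induces the Wishart weight
$$C\prod_iy_i^{p-2q}\prod_{i<j}(y_i-y_j)^2\le C\prod_iy_i^{p-2i}.$$
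Also $\|K\|^2\asymp y_1$. Thus
$$Z_s(\gamma)\le C\int_0^1\frac{y^{\delta-c_1-1}\,dy}{\max(1,\gamma y)^s}\ \prod_{i=2}^q\int_0^1\frac{y^{p-2i}\,dy}{\max(1,\gamma y)^{s-i+1}} .$$
The first integral is $O(\gamma^{-s})$, because $\delta-c_1>s$. The $i$-th is $O(\gamma^{-(p-2i+1)})$, because $s>p-i$. Finally, $\sum_{i=2}^q(p-2i+1)=c_1$. This proves (5).

### 5.3 Single-antenna relays

If some relay has a single antenna, then $q=1$ and $\mathcal C_{d_0}(r)=d_0(1-r)$. Moreover $\|\Pi\|$ is the product of the norms of the segment products.

Apply the bound already proved, at $r=0$, to each segment. It shows that each squared segment norm has finite negative moments of every order $t<d_0$. Since $\rho$ is a product measure, $\int\|\Pi\|^{-2t}d\rho<\infty$. Outage implies $\|\Pi\|^2\le C\gamma^{r-1}$, so $V\le C\gamma^{-t(1-r)}$. Let $t\uparrow d_0$.

## 6. Theorem 1: the lower bound on outage

We prove $V\ge\gamma^{-\mathcal C_{d_0}(r)-o(1)}$ for all hop types. On $\mathcal B$, the norm $\|\Pi\|$ is at most the norm of any segment product. So we may assume that no relay has a single antenna.

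**Step 1: reduce to radial weights.** Let $V_{\rm rad}$ be defined like $V$, with weights $\|H_\ell\|^{2(D_\ell-N_\ell)}$. We claim $V\ge cV_{\rm rad}$.

The outage event is $\mathcal U$-invariant, so we may average $\prod_\ell\omega_\ell$ over $\mathcal U$. On the unit sphere, $\omega_\ell\ge c\chi_\ell$, where $\chi_\ell=\prod_i|x_i|^{2\mu_i}$ is continuous.

For fixed $H_\ell\ne0$, the function $x_i(U_\ell H_\ell U_{\ell-1}^*)$ is real analytic on the connected group $\mathcal U$. By irreducibility it is not identically zero, so it is nonzero almost everywhere. The average of $\prod_\ell\chi_\ell$ is therefore positive and continuous on the product of the unit spheres. Compactness and homogeneity prove the claim.

**Step 2: outage with no hop in a deep fade.** Put $d^*=\mathcal C_{c^*}$. If $c^*=\infty$, this means $d^*=\infty$ on $[0,1)$ and $d^*=d_G$ on $[1,q]$. We show that
$$V_{\rm rad}(\gamma,R)\ge\gamma^{-d^*(r)-o(1)}.\tag{7}$$

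*Suppose $r\ge1$, or there is no bottleneck.* Then $d^*(r)=d_G(r)$. By Lemma 4 for Gaussian hops, the outage set in $\mathcal B$ has Lebesgue volume $\gamma^{-d_G(r)+o(1)}$.

Fix $\varepsilon\in(0,1)$. By scaling, the part of this set where $\|H_\ell\|^2\le\gamma^{-\varepsilon}$ has volume exponent
$$\varepsilon N_\ell+(1-\varepsilon)\,d_G\Big(\frac r{1-\varepsilon}\Big)\ \ge\ \varepsilon(N_\ell-c_0)+d_G(r)\ \ge\ d_G(r).$$
The first inequality is convexity. It is strict if $r\ge1$, because $d_G$ has a corner at $1$. The second is strict if there is no bottleneck, by (2).

So these parts are negligible. On the rest of the outage set the radial weight is at least $\gamma^{-C\varepsilon}$, with $C$ independent of $\varepsilon$. Letting $\varepsilon\to0$ gives (7).

*Suppose $r<1$ and hop $m$ is a bottleneck.* If $L=1$ there is nothing to prove. Otherwise choose a node $j\notin\{m-1,m\}$ with $n_j=\tilde n_2$. Passing to the adjoint chain if necessary, assume $j>m$. We keep every $\|H_\ell\|$ in $[\frac12,1]$, so that the weights are bounded below.

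Fix a small $\eta>0$ and take
$$H_m=\begin{pmatrix}t&y\\ x&xy/t+Y\end{pmatrix},\qquad 0.6\le|t|\le0.7,\quad\|x\|,\|y\|\le0.1,\quad\|Y\|^2\le\eta/\gamma .$$
Here $t$ is a scalar and $Y$ has $c_1$ entries. These matrices have volume at least $c\gamma^{-c_1}$. Each is within $\sqrt{\eta/\gamma}$ of a matrix $uv^*$ with $\|u\|,\|v\|\le1$.

Put $z=H_{j-1}\cdots H_{m+1}u$, so that $\|z\|\le1$, and require $\|H_jz\|^2\le\eta\gamma^{r-1}$. After a rotation this constrains one column of $H_j$. Node $j-1$ is a relay, so $H_j$ has a second column with which to keep its norm in $[\frac12,1]$. The admissible $H_j$ therefore have volume at least $c\gamma^{-\tilde n_2(1-r)}$.

Now $\Pi$ is a matrix of rank at most one and squared norm at most $\eta\gamma^{r-1}$, plus an error of squared norm at most $\eta/\gamma$. For small $\eta$ and large $\gamma$,
$$J_\gamma(\Pi)\le(1+4\eta\gamma^r)(1+\eta)^{q-1}<e^R .$$
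The total volume exponent is $c_1+\tilde n_2(1-r)=d^*(r)$. This proves (7).

**Step 3: fade the weakest hop.** Restrict a hop with $D_\ell=D$ to $\|H_\ell\|^2\le\gamma^{-t}$, where $0\le t\le1$. Rescaling gives
$$V_{\rm rad}(\gamma,R)\ge\gamma^{-tD}\,V_{\rm rad}(\gamma^{1-t},R).$$
Suppose $r=(1-t)r'$ with $t<1$ and $r'\in[0,q]$. By (7), the outage exponent is at most $tD+(1-t)d^*(r')$. For $t=1$ and $r=0$ it is at most $D$, because $V_{\rm rad}(1,R_0)>0$.

The minimum of these bounds is the lower convex envelope of $d^*$ and the point $(0,D)$, which is $\mathcal C_{d_0}(r)$. Theorem 1 is proved. ∎

## 7. Proof of Theorem 2

All models with $\omega_\ell=1$ have the same function $V$. By Lemma 4, it suffices to prove the limit statement for standard Gaussian hops with $\Sigma=I$.

**The density.** Write the nonzero squared singular values of $\Pi$ as $e^{-u_i}$, with $u_1\ge\dots\ge u_q$. Akemann, Ipsen and Kieburg [8, Section II] give their joint law, which does not depend on the order of the $n_j$ [9]. In these variables the density is
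$$f(u)=C\prod_{i<j}(e^{-u_j}-e^{-u_i})\,\big|\det[\phi_j(u_i)]_{i,j\le q}\big|,$$
where
$$\int_{\mathbb R}e^{-zu}\phi_j(u)\,du=Q_j(z)\prod_{\ell=1}^L\Gamma(z+\tilde n_\ell-q+1)$$
and $Q_j$ is monic of degree $j-1$.

By column operations we may take $Q_j(z)=\prod_{i<j}(z+\lambda_i)$. The poles of the Gamma product, with multiplicity, are $-\lambda_1,-\lambda_2,\dots$, and $Q_j$ cancels the first $j-1$ of them. The transform decays exponentially on vertical lines. So $\phi_j$ is real analytic, and shifting the inversion contour gives
$$\phi_j(u)=e^{-\lambda_ju}\big(\pi_j(u)+O(e^{-u/2})\big)\quad(u\ge0),\qquad\phi_j(u)=O(e^{qu})\quad(u\le0).\tag{8}$$
Here $\pi_j$ is a polynomial of degree exactly $\#\{i>j:\lambda_i=\lambda_j\}$.

The first product in $f$ equals
$$e^{-\sum_j(j-1)u_j}\prod_{i<j}(1-e^{u_j-u_i}).\tag{9}$$
Applying the rearrangement inequality to each term of the determinant now gives
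$$f(u)\le C(1+\|u\|)^Ce^{-\mathcal E(u)},\qquad\mathcal E(u)=\sum_i(w_iu_i^++u_i^-),\tag{10}$$
where $u_i^\pm=\max(\pm u_i,0)$.

**Localization.** Put $T=\ln\gamma$ and $\theta=r-\lfloor r\rfloor$. Define
$$u_i^*=T\ \ (i<h),\qquad u_h^*=(1-\theta)T,\qquad u_i^*=0\ \ (i>h),$$
and let $v=u-u^*$. Consider the convex piecewise linear function
$$\mathcal E(u)+(w_q+1)\Big(\sum_i(T-u_i)^+-rT\Big)^+ .$$
Any minimizer lies in $[0,T]^q$ and satisfies $\sum_i(T-u_i)=rT$. Since $w_1<\dots<w_q$, the unique minimizer is $u^*$, with value $d_G(r)T$. The function therefore exceeds its minimum by at least $c\|v\|$. By homogeneity, $c$ does not depend on $T$.

Outage implies $\sum_i(T-u_i)^+\le rT+R_0$. So on the outage set,
$$\mathcal E(u)\ge d_G(r)T+c\|v\|-C.\tag{11}$$
By (10) and (11), the region $\|v\|>\sqrt T$ contributes $o(\gamma^{-d_G(r)})$.

**The determinant.** Assume $\|v\|\le\sqrt T$, and expand the determinant over permutations $\sigma$. Discard the remainders of (8) in rows $i\le h$. Also discard the permutations with $\sum_i\lambda_{\sigma(i)}u_i^*>\sum_i\lambda_iu_i^*$. Together these contribute $O(\gamma^{-d_G(r)}e^{-cT})$ to the probability.

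What remains is $e^{-\sum_i\lambda_iu_i^*}M(T,v)$, where $M$ is a polynomial in $T$. We claim that $M$ has degree $\kappa$, and that its leading coefficient is nonzero for almost every $v$.

Group the columns into *levels* according to the value of $\lambda_j$. In each remaining term, the first $h$ rows use every column of the levels below $\lambda_h$, together with $a$ columns of level $\lambda_h$. If $\theta>0$, row $h$ uses level $\lambda_h$.

Fix these $a$ columns and the assignment of the first $h$ rows to levels. Up to sign, the corresponding part of $M$ is the product of:

- an exponential in $v_1,\dots,v_h$, determined by the assignment;
- a minor in the rows $i>h$, which does not depend on $T$;
- one determinant $\det[\pi_j(u_i)]$ for each level used by the first $h$ rows.

Each determinant of the last kind is the Vandermonde determinant of its variables times a symmetric polynomial. There are two cases.

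1. For a level below $\lambda_h$, of size $k$, the degrees of the $\pi_j$ are $k-1,\dots,0$. The symmetric polynomial is a nonzero constant, and the Vandermonde factor does not depend on $T$.
2. For level $\lambda_h$, the first $a$ columns have degrees $b-1,\dots,b-a$. With these columns, the top-degree part of the symmetric polynomial is a nonzero multiple of $\prod_iu_i^{\,b-a}$. It has degree $a(b-a)$ in $T$, and any other choice of columns gives a lower degree. The Vandermonde factor has degree $0$ in $T$ if $\theta=0$, and degree $a-1$ if $\theta>0$.

So $\deg_TM\le\kappa$. The coefficient of $T^\kappa$ is $\det[\phi_j(v_i)]_{i,j>h}$ times a sum of nonzero polynomials multiplied by exponentials. Different assignments give different exponentials, so this sum is not identically zero. The determinant is not identically zero either, because the $\phi_j$ are linearly independent. Real analyticity proves the claim.

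**The limit.** The termwise estimate behind (10) also applies to each coefficient of $M$. Hence, on the outage set, the retained part of $f$ is at most
$$CT^\kappa(1+\|v\|)^Ce^{-\mathcal E(u)}\le CT^\kappa\gamma^{-d_G(r)}e^{-c\|v\|/2},$$
by (11).

Put $h'=q-\lceil r\rceil$. As $T\to\infty$, the indicator of the ordered outage set converges almost everywhere to the indicator of
$$v_1\ge\dots\ge v_{h'},\qquad v_{h+1}\ge\dots\ge v_q,\qquad\sum_{i\le h'}\ln(1+e^{-v_i})-\sum_{i>h'}v_i<R_0 .$$
This set has positive measure; when $r=0$ this uses $R_0>0$. By (9) and the claim, the retained density divided by $T^\kappa\gamma^{-d_G(r)}$ converges to a function that is positive almost everywhere on this set. Dominated convergence completes the proof. ∎

## 8. Consequences and limits of the formula

**AF versus DF.** A DF chain is in outage exactly when some hop is. Its DMT is therefore the minimum of the single-hop curves, which is also the cut-set bound. By Theorem 1 with $L=1$, the curve of hop $\ell$ is the lower convex envelope of
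$$(0,D_\ell)\quad\text{and}\quad\big(k,(n_{\ell-1}-k)(n_\ell-k)\big),\qquad1\le k\le\min(n_{\ell-1},n_\ell).$$
In cases (a) and (b), AF thus attains the DF diversity order $D$ exactly when $D\le c^*$. The equality of AF and DF in [1, Theorem 5] reflects the value $c^*=\infty$. For multi-antenna relays it is replaced by a threshold.

**Corollary 6.** Let $L\ge2$, let every node have $n\ge2$ antennas, and let all entries be i.i.d. Nakagami-$\mu$ with uniform phase. Then AF and DF have the same DMT on all of $[0,n]$ if and only if $\mu\le(2n-1)/n^2$.

*Proof.* Here $D=\mu n^2$, $w_1=1$, $w_2=2$ and $c^*=c_0$. The points $(k,c_k)$ and $(k,(n-k)^2)$ all lie on or above the line $r\mapsto2(n-r)-1$. If $D\le2n-1$, both curves are therefore the lower convex envelope of $(0,D)$, $(n-1,1)$ and $(n,0)$.

If $D>2n-1$, the DF curve meets this line only at $r=n-1$. So at $r=n-2$ it exceeds $3=c_{n-2}$, which is an upper bound for the AF curve there. ∎

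For example, under Nakagami-$\frac12$ fading with two or three antennas per node, AF is DMT-optimal on chains of every length. Under Rayleigh fading it is not.

**Some restriction such as (a)–(c) is necessary.** Take antenna numbers $(1,2,4)$. Let $y_1,y_2$ be i.i.d. Nakagami-2, and let $H_2$ have i.i.d. Nakagami-$\frac12$ entries. Then $D=c^*=4$. If $H_1=(y_1,y_2)^T$, Theorem 1(b) gives $d(0)=4$.

Now take $H_1=(y_1,\,y_1-y_2)^T$. With all entries bounded, outage occurs when $y_1-y_2$ and the first column of $H_2$ both have norm at most $c\gamma^{-1/2}$. This event has probability of order $\gamma^{-1}\cdot\gamma^{-2}$, so the diversity order is at most $3$. Full-rank correlation can therefore change the DMT when the relay has several antennas, in contrast to the single-antenna relay of [1].

**Unequal exponents below 1 cannot be admitted in general.** Take a single $2\times2$ hop with $\mu_i=\frac14$ in the first row and $\mu_i=\frac74$ in the second. Then $D=4$, as for Rayleigh fading. But fading the first row shows that the outage exponent at $r=1$ is at most $\frac12$, whereas $\mathcal C_4(1)=1$.
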